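# Unitary mixtures on a narrow Feshbach resonance: exact third virial coefficient at all temperatures and corrections to the zero-range theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the third cluster (or virial) coefficient of a binary mixture of bosons or fermions with a unitary interspecies interaction on a narrow Feshbach resonance, for any mass ratio and any temperature. It is an entire function of the ratio $\lambda_r/R_*$ of the thermal wavelength to the Feshbach length, with explicit Taylor coefficients. An exact factorisation of the three-body determinant then gives its low-temperature behaviour. This proves the zero-range formulas of Endo and Castin, including their truncation of the trimer spectrum, and yields the corrections to them: to first order in $R_*/\lambda_r$ in every angular momentum sector, and to second order in the simple non-Efimovian sectors. The first correction cancels the singularity of the three-body parameter at the scaling exponent $s=1/2$, leaving a $T^{1/2}\ln T$ term. We apply the results to common cold-atom mixtures.

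## 1 Introduction

The cluster expansion gives a controlled equation of state of a resonant gas in terms of few-body problems. Its third coefficient is the first one to feel the Efimov effect. For zero-range interactions at unitarity it is known for spin-1/2 fermions [2], for identical bosons [3] and for Fermi mixtures [4].

Endo and Castin [1] extended these results to mixtures containing bosons. They fixed the three-body parameter with the narrow Feshbach resonance model [5], which is soluble at zero energy [6,7]. For a nonzero Feshbach length $R_*$, the diagrammatic approach [8,9] gives the third coefficient in terms of a three-body $T$ matrix. Ngampruetikorn, Parish and Levinsen [10] evaluated it numerically for equal-mass fermions and gave its leading behaviour at large $R_*$. More recently, Leyronas and Werner [11] obtained the three-body contact of the same gas in the non-degenerate limit. It governs a correction in $T^{1.77}$, of higher order than those found below.

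The analytical theory of [1] has two limitations. First, it requires $k_BT\ll\hbar^2/2m_rR_*^2$, with $m_r$ the reduced mass, and its error is unknown. This is restrictive, since $R_*$ is large on a narrow resonance. Second, it rests on prescriptions. The trimer spectrum is cut by hand, a spurious trimer is discarded, and one must change zero-range model near $s=1/2$, where the three-body parameter diverges.

Here we remove both limitations by keeping $R_*$ at all energies. Section 2 derives the exact coefficient and states its low-temperature expansion, which Sections 3 and 4 prove. The hyperbolic variable that we use goes back to Minlos and Faddeev [12] (see also [11]). Our factorisation is a periodic analogue of the Geronimo–Case–Borodin–Okounkov identity [13] and of its Wiener–Hopf and Toeplitz-plus-Hankel versions [14]. Its proof uses the explicit-resolvent method for integrable kernels [15].

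## 2 Third cluster coefficient on a narrow Feshbach resonance

We keep the conventions of [1]. Only unlike atoms interact, with the scattering amplitude $-1/(ik+k^2R_*)$. The pressure and the reduced coefficient $B_{2,1}$ are given by

$$
\frac{P\lambda_r^3}{k_BT}=\sum b_{n_1,n_2}z_1^{n_1}z_2^{n_2},\qquad
B_{2,1}=\Big(\frac{m_r}{2m_1+m_2}\Big)^{3/2}b_{2,1}=\sum_{\ell\ge0}(2\ell+1)\sigma_\ell ,
\tag{1}
$$

where $z_i$ are the fugacities, $\lambda_r^2=2\pi\hbar^2/m_rk_BT$, and $\ell$ is the angular momentum. We set $\eta=+1$ or $-1$ for a bosonic or fermionic species 1, $\sin\nu=m_1/(m_1+m_2)$, $\beta=1/k_BT$, and

$$
E=-\frac{\hbar^2q^2}{2m_r},\qquad g=qR_*,\qquad \vartheta=2\sqrt\pi\,\frac{R_*}{\lambda_r},\qquad\text{so that}\quad e^{-\beta E}=e^{g^2/\vartheta^2}.
$$

Efimov's transcendental function is $\bar\Lambda_\ell=1-\kappa_\ell$, with [1,7]

$$
\kappa_\ell(s)=\frac{2\eta(-1)^\ell}{\pi\sin2\nu}\int_{\mathbb R}du\,e^{su}Q_\ell\Big(\frac{\cosh u}{\sin\nu}\Big)
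=\eta(-1)^\ell\sum_{k\ge0}a_{k\ell}\,\Gamma\big(k+\tfrac{\ell+1+s}2\big)\Gamma\big(k+\tfrac{\ell+1-s}2\big).
\tag{2}
$$

Here $Q_\ell$ is the Legendre function of the second kind and all $a_{k\ell}$ are positive. We need three properties.¹

- (i) For real $S$, $\kappa_\ell(iS)$ has the sign $\eta(-1)^\ell$ and $|\kappa_\ell(iS)|\le2\nu/\sin2\nu$.
- (ii) In the strip $|\mathrm{Re}\,s|\le1$, $\bar\Lambda_\ell$ has at most one pair of roots $\pm s_\ell$. Then $s_\ell^2$ is real and is a simple root in the variable $s^2$.
- (iii) On closed substrips of $|\mathrm{Re}\,s|<\min(\ell+1,2)$, one has $|\kappa_\ell(s)|\le C\rho^\ell e^{-b|\mathrm{Im}\,s|}$ with $\rho<1$ and $b>0$.

In a periodic box, $b_{2,1}$ is proportional to the combination of canonical partition functions $Z_{21}-Z_{20}Z_{01}-Z_{10}(Z_{11}-Z_{10}Z_{01})$. Write $Z_{21}=\oint\frac{dE}{2\pi i}e^{-\beta E}\partial_E\ln\det(E-H)$, with $H$ the two-channel Hamiltonian. Eliminating the open channel splits the determinant into three factors. That of three free atoms gives $Z_{20}Z_{01}$. That of a dressed molecule and a spectator gives $Z_{10}(Z_{11}-Z_{10}Z_{01})$. What remains is $\det(M_0^{-1}M)$, where $M$ is the atom–molecule operator and $M_0$ is $M$ without exchange.

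In the infinite-volume limit, the sum over the total momentum produces the mass factor in (1). In the sector $\ell$, $M$ is proportional to the Skorniakov–Ter-Martirosian operator [1,7]

$$
(Md)(k)=(q_{\rm rel}+R_*q_{\rm rel}^2)\,d(k)-\eta\int_0^\infty\frac{dk'}\pi\int_{-1}^1\frac{du\,P_\ell(u)\,k'^2d(k')}{q^2+k^2+k'^2+2kk'u\sin\nu},
$$

with $q_{\rm rel}^2=q^2+k^2\cos^2\nu$. This gives the summed form of the diagrammatic series of [8–10], which is our starting point:

$$
\sigma_\ell=\int_{\mathcal C}\frac{dg}{2\pi i}\,e^{g^2/\vartheta^2}\,\partial_g\ln D_\ell(g),\qquad D_\ell=\det(M_0^{-1}M).
\tag{3}
$$

The contour $\mathcal C$ runs from $\infty e^{-3i\pi/8}$ to $\infty e^{3i\pi/8}$, to the right of all singularities.

We now put $k\cos\nu=q\sinh t$ and take $kd(k)\cosh t$ as the unknown function. Then $D_\ell=\det(1-K_\ell V)$ on $L^2(\mathbb R^+,dt)$, with

$$
V=\frac1{1+g\cosh t},\qquad K_\ell(t,t')=\frac{2\eta(-1)^\ell}{\pi\sin2\nu}\,Q_\ell(z),\qquad z=\frac{\cos^2\nu+\sinh^2t+\sinh^2t'}{2\sin\nu\,\sinh t\,\sinh t'} .
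\tag{4}
$$

With $\epsilon_{tt'}=\sinh^{-2}t-\sinh^{-2}t'$, one checks that $(\partial_tz)^2-(\partial_{t'}z)^2=(z^2-1)\epsilon_{tt'}$ and $(\partial_t^2-\partial_{t'}^2)z=2z\epsilon_{tt'}$. By Legendre's equation, $K_\ell$ therefore commutes with

$$
h_\ell=-\partial_t^2+\frac{\ell(\ell+1)}{\sinh^2t}.
$$

Since $z\to\cosh(t-t')/\sin\nu$ at large $t,t'$, the eigenvalue of $K_\ell$ on the regular solution of $h_\ell\phi=S^2\phi$ is $\kappa_\ell(iS)$.

The problem is thus linear in $g$. Introduce the bounded self-adjoint operators

$$
A_0=\frac1{\cosh t},\qquad A_\ell=A_0^{1/2}\,\bar\Lambda_\ell\big(i\sqrt{h_\ell}\big)\,A_0^{1/2},
$$

which depend neither on the energy nor on $R_*$. Then $D_\ell=\det[(g+A_0)^{-1}(g+A_\ell)]$.

By (i), their norms are at most $\alpha=1+2\nu/\sin2\nu$, and $A_\ell-A_0$ has a definite sign. Its trace norm is then the modulus of its trace, which is at most $Q_\ell(1/\sin\nu)/\sin2\nu$ because $z\ge1/\sin\nu$. We take $\mathcal C$ outside the disc $|g|\le\alpha$, expand (3) in powers of $1/g$, and use Hankel's integral for $1/\Gamma$. With $\mathrm{erfcx}\,x=e^{x^2}\mathrm{erfc}\,x$, we obtain our first result, **valid at all temperatures and mass ratios**:

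$$
\boxed{\;\sigma_\ell=\frac12\,\mathrm{Tr}\Big[\mathrm{erfcx}\frac{A_\ell}\vartheta-\mathrm{erfcx}\frac{A_0}\vartheta\Big]=\sum_{n\ge1}\frac{(-1)^n\,\mathrm{Tr}(A_\ell^n-A_0^n)}{2\,\Gamma(1+n/2)\,\vartheta^n}\;}
\tag{5}
$$

The traces are integrals, in at most $n$ variables, of the explicit kernel (4). Heine's formula $\sum_\ell(2\ell+1)P_\ell(x)Q_\ell(z)=1/(z-x)$ bounds the coefficient of $\vartheta^{-n}$ in $B_{2,1}$ by

$$
\frac{\alpha^{n-1}}{2\cos\nu\,(1-\sin\nu)\,\Gamma(n/2)} .
$$

Hence $B_{2,1}$ is an entire function of $\lambda_r/R_*$, and every truncation of the series has an explicit error bound.²

Since erfcx is decreasing, $\sigma_\ell$ has the sign $\eta(-1)^\ell$ at all temperatures. The trimers correspond to the negative eigenvalues $-q_nR_*$ of $A_\ell$. There are none if $\bar\Lambda_\ell(iS)\ge0$ for all $S$, which proves their absence in the pre-Efimovian regime, observed numerically in [1,7].

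Our second result concerns $\vartheta\to0$. For any small $\delta>0$,

$$
\boxed{\;\sigma_\ell=\sigma_\ell^{(0)}+\frac{2\ell+1}4\Big[1-\frac1{\bar\Lambda_\ell(1/2)}\Big]\frac{R_*}{\lambda_r}+O(\vartheta^{2-8\delta})\;}
\tag{6}
$$

The remainder is summable over $\ell$. It is uniform on compact ranges of the mass ratio, including the Efimov thresholds and the points where $s_\ell=1/2$.

When the root $s_\ell$ exists we define, as in [1], $f_\ell(S)=\ln[(S^2+1)\bar\Lambda_\ell(iS)/(S^2+s_\ell^2)]$ and $E_{\rm glob}=\hbar^2q_{\rm glob}^2/2m_r$, where, for $s=s_\ell$,

$$
\Big(\frac{q_{\rm glob}R_*}2\Big)^{2s}=\frac{\Gamma(1+2s)\Gamma(\ell+1-s)\Gamma(2-s)}{\Gamma(1-2s)\Gamma(\ell+1+s)\Gamma(2+s)}\exp\Big[-i\!\int_0^\infty\!dS\,\frac{f_\ell(S-is)-f_\ell(S+is)}{\tanh\pi S}\Big].
\tag{7}
$$

The logarithm of (7) is continued from $s=0$. There are three cases.

*1. The simple non-Efimovian case* (no root in $|\mathrm{Re}\,s|\le1$). Here

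$$
\sigma_\ell^{(0)}=-\int_0^\infty\frac{dS}{2\pi}\ln\bar\Lambda_\ell(iS).
\tag{8}
$$

At fixed mass ratio, the remainder in (6) is $\sigma_\ell^{(2)}R_*^2/\lambda_r^2+o(\vartheta^2)$, with

$$
\sigma_\ell^{(2)}=\int_{\mathbb R}\frac{dS}4\Big[1+\frac{\ell(\ell+1)}{S^2+\frac14}\Big]\Big[1-\frac1{|\bar\Lambda_\ell(\frac12+iS)|^2}\Big]-\frac\pi2\ell(\ell+1)\Big[1-\frac1{\bar\Lambda_\ell(0)\bar\Lambda_\ell(1)}\Big].
\tag{9}
$$

*2. The pre-Efimovian case* ($0\le s_\ell\le1$). For $s_\ell\le\frac12-\delta$,

$$
\sigma_\ell^{(0)}=-\int_0^\infty\frac{dS}{2\pi}f_\ell(S)-\int_0^\infty d\epsilon\,\beta e^{-\beta\epsilon}\Delta(\epsilon),\qquad
\Delta=\frac1\pi\arctan\frac{\tanh[\frac{s_\ell}2\ln(\epsilon/E_{\rm glob})]}{\tan(\pi s_\ell/2)}.
\tag{10}
$$

For larger $s_\ell$, $\sigma_\ell^{(0)}$ is (8) plus the term

$$
-\frac{s_\ell}{\Gamma(1-s_\ell)}\Big(\frac{\vartheta}{q_{\rm glob}R_*}\Big)^{2s_\ell},
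\tag{11}
$$

which is omitted if $s_\ell>1-\delta$. Both (11) and the linear term of (6) have a pole at $s_\ell=1/2$. The poles cancel, and at that point

$$
\sigma_\ell=-\int_0^\infty\frac{dS}{2\pi}\ln\bar\Lambda_\ell(iS)+\frac{2\ell+1}{2|\bar\Lambda_\ell'(1/2)|}\,\frac{R_*}{\lambda_r}\ln\frac{R_*}{\lambda_r}+O(\vartheta).
\tag{12}
$$

*3. The Efimovian case* ($s_\ell=i|s_\ell|$). Now $\sigma_\ell^{(0)}$ is (10), with the continuous determination of $\Delta$ that vanishes at $E_{\rm glob}$, plus $\sum_{n\ge0}(e^{-\beta\epsilon_n}-1)$. The $\epsilon_n$ are the exact trimer energies. Counted from the ground state $n=0$, they obey, as $n\to\infty$,

$$
\epsilon_n=-E_{\rm glob}\,e^{-2\pi(n+1)/|s_\ell|}\,\big[1+O(|\epsilon_n|^{1-4\delta})\big].
\tag{13}
$$

Equations (7), (8) and (10) are the formulas of [1], which we derive here from the microscopic model. The index $n+1$ in (13) is the truncation that was imposed there by hand. The absence of a correction linear in $q_nR_*$ agrees with [16].

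> ¹ For (i), use the series for the sign and $Q_\ell\le Q_0$ for the bound. For (ii), take $s=x+2iy$ with $0<x\le1$ and $y>0$, and $p\ge\frac12$. The argument of $\Gamma(p+\frac s2)\Gamma(p-\frac s2)$ is $\sum_{n\ge0}\int_{-x/2}^{x/2}y\,du/[(p+n+u)^2+y^2]$. The term $n=0$ and the sum of the others both lie in $(0,\pi/2)$, so $\kappa_\ell$ is not real. For real $s^2<(\ell+1)^2$, each product has a positive derivative in $s^2$. For (iii), the integral $Q_\ell(z)=\int_0^\infty(z+\sqrt{z^2-1}\cosh v)^{-\ell-1}dv$ gives $|Q_\ell(\cosh u/\sin\nu)|\le C(\rho e^{-|\mathrm{Re}\,u|})^{\ell+1}$ in a thin strip around the real axis. One then shifts the contour in (2).
>
> ² At finite scattering length $a$, $M$ is equivalent to $g^2+gA_\ell-(R_*/a)A_0^2$. Taking a Schur complement shows that (5) still holds, with $A_\ell$ replaced by $\begin{pmatrix}A_\ell&(R_*/a)A_0\\A_0&0\end{pmatrix}$ and $A_0$ by the same matrix with $A_0$ in its first entry.

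## 3 Factorisation of the three-body determinant

We drop the index $\ell$ where possible, and regard functions of $S$ equally as functions of $s=iS$. We set

$$
g=1/\cosh L,\qquad w=e^{-L}\simeq g/2,\qquad \gamma=\coth L=1+2w^2+\dots
$$

The Jost solutions of $h_\ell$ are elementary:

$$
u_S(t)=\frac{e^{-iSt}\,p(iS,\coth t)}{\prod_{j=1}^\ell(j^2+S^2)^{1/2}},\qquad p(s,\gamma)=(1+s)_\ell\;{}_2F_1\Big(-\ell,\ell+1;1+s;\frac{1-\gamma}2\Big).
$$

They obey $u_S(t+i\pi)=e^{\pi S}u_S(t)$ and $u_S(-t)=(-1)^\ell u_{-S}(t)$. The regular solutions $\phi_S=(u_{-S}-u_S)/i\sqrt{2\pi}$, $S>0$, form an orthonormal basis.

To write $V$ in this basis, we integrate $u_Su_{S'}V$ around the strip between $\mathbb R+i0$ and $\mathbb R+2i\pi+i0$. The poles $t=\pm L+i\pi$ of $V$ have residues $\mp\gamma$. The points $i\pi$ and $2i\pi$ give no residue. Indeed, $V$ is even about them, while $u_S$ is the sum of two parts of opposite parities and of orders $-\ell$ and $\ell+1$. Thus, with $e_\pm(S)=\sqrt\gamma\,u_{\pm S}(L)$,

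$$
\int_{\mathbb R+i0}dt\,u_Su_{S'}V=i\pi\,\frac{e_+(S)e_+(S')-e_-(S)e_-(S')}{\sinh\pi(S+S')}.
$$

Since $\int_0^\infty\phi_S\phi_{S'}V=\frac12\int_{\mathbb R}\phi_S\phi_{S'}V$, it follows that $D=\det(1-\kappa\mathcal V)$ on the odd functions of $S\in\mathbb R$, with

$$
\mathcal V(S,S')=\frac i2\,\frac{e_+(S)e_-(S')-e_-(S)e_+(S')}{\sinh\pi(S-S')}.
\tag{14}
$$

We define $n=e_+e_-$, the dressed Efimov function $\Lambda_g=1-\kappa n=\bar\Lambda+O(w^2)$, its logarithm $\omega$, and the phase $\chi=\frac i2\ln(e_+/e_-)$. We also set $\hat\omega(x)=\int\frac{dS}{2\pi}\,\omega\,e^{iSx}$ and

$$
X(s)=\exp\Big[-\frac12\int_{\mathbb R}dS\,\omega(S)\cot\pi(s-iS)\Big],\qquad \psi(s)=\frac{\kappa\,e_+^2}{\Lambda_gX^2}.
\tag{15}
$$

Note that $X(s)X(1-s)=1$ and $X(\frac12)=1$. Let $0<c<\frac12$, and suppose that $\Lambda_g$ has no root in $|\mathrm{Re}\,s|\le c$. Then we have the exact identity

$$
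D=e^{\mathcal E}\det(1-\mathcal H),\qquad
\mathcal E=\int_{\mathbb R}\frac{dS}{2\pi}\,\omega\chi'-\frac{\omega(0)}4+\frac12\int_0^\infty dx\,x\coth\frac x2\;\hat\omega(x)^2,
\tag{16}
$$

where $\mathcal H$ acts on the line $\mathrm{Re}\,s=c$ by

$$
(\mathcal Hv)(s)=\psi(s)\int_{c-i\infty}^{c+i\infty}\frac{ds'}{2i}\,\frac{v(s')}{\sin\pi(s+s')}.
$$

To prove this, we take $L$ real and include in $\kappa$ a small factor $\mu$. The argument does not use the relation between $L$ and $\gamma$.

Let $J$ be the reflection $S\to-S$, $\tau=-i\,d/dS$, and $F=(1+e^{-\tau})^{-1}$. The kernel of $F$ is $\frac i2/\sinh\pi(S-S'+i0)$. Thus $Fv$ and $(F-1)v$ are the upper and lower boundary values of the antiperiodic Cauchy transform of $v$, and $JFJ=1-F$. On odd functions,

$$
\mathcal V=e_+Fe_--e_-Fe_+=n-UFe_+,\qquad U=(1-J)e_- .
$$

Inverting $1-\kappa\mathcal V=\Lambda_g+\kappa UFe_+$ gives

$$
G\equiv\mathcal V(1-\kappa\mathcal V)^{-1}=\frac n{\Lambda_g}-\frac1{\Lambda_g}UY\frac{e_+}{\Lambda_g},\qquad Y=F(1+WF)^{-1}.
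$$

Here $W=e_+(\kappa/\Lambda_g)U=W_0+W_1$, with $W_0=1/\Lambda_g-1$ and $W_1=-(\kappa e_+^2/\Lambda_g)J$.

Without $W_1$, the inversion is a scalar Riemann–Hilbert problem. The boundary values $X_\pm=X(iS\mp0)$ satisfy $X_+=\Lambda_gX_-$ and $X_+(-S)=1/X_-(S)$. Let $\Phi$ be $X$ times the Cauchy transform of $v/X_-$. Its jump $v_1=\Phi_+-\Phi_-$ obeys $Fv_1=\Phi_+$ and $(1+W_0F)v_1=v$. Hence

$$
Y_0\equiv F(1+W_0F)^{-1}=X_+FX_-^{-1}.
$$

The corresponding $G_0$ is the kernel (14) with $e_\pm$ replaced by $\tilde e_+=e_+/X_+$ and $\tilde e_-=e_-X_-$. Their product is $n/\Lambda_g$ and their phase is $\tilde\chi=\chi-\frac i2\ln(X_+X_-)$.

Let a dot denote $\partial_\mu$. The trace of a kernel on odd functions is half the difference of its integrals over $S'=S$ and $S'=-S$. Using $\dot\omega=-\dot\kappa n/\Lambda_g$ and $\dot W=e_+\dot\kappa\Lambda_g^{-2}U$, we get

$$
\partial_\mu\ln D=-\mathrm{Tr}\,\dot\kappa G=\int\frac{dS}{2\pi}\,\dot\omega\tilde\chi'-\mathrm{PV}\!\int\frac{dS\;\dot\kappa\,\tilde e_+^2}{2i\sinh2\pi S}+\mathrm{Tr}\,\dot W(Y-Y_0).
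\tag{17}
$$

Consider next $\mathcal D=\det[(1+F^{1/2}W_0F^{1/2})^{-1}(1+F^{1/2}WF^{1/2})]$, and write

$$
F^{1/2}W_1F^{1/2}=(F^{1/2}e^{-c\tau})\,(e^{c\tau}W_1e^{c\tau})\,(e^{-c\tau}F^{1/2}).
$$

The middle factor is $W_1$ with its coefficient evaluated at $S-ic$. The outer factors decay exponentially at both ends in $\tau$. A product of Schwartz functions of $S$ and of $\tau$ is of trace class [17], so $\mathcal D$ is well defined. Permuting the factors cyclically and inserting $Y_0$ gives $\mathcal D=\det(1-\mathcal H)$. The same operation gives

$$
\partial_\mu\ln\mathcal D=\mathrm{Tr}\,\dot W(Y-Y_0)-\int\frac{dS\;\dot\kappa\,\tilde e_+^2}{2i\sinh2\pi(S-i0)}.
\tag{18}
$$

In the difference of (17) and (18), the two singular integrals leave $\dot\kappa\tilde e_+^2(0)/4=-\dot\omega(0)/4$. Moreover, $\ln(X_+X_-)=-\mathrm{PV}\!\int dx\,\hat\omega(x)\coth(x/2)\,e^{-iSx}$. The difference is therefore $\dot{\mathcal E}$, and integration from $\mu=0$ proves (16).

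Both sides of (16) continue analytically in $\mu$, $\gamma$ and $L$. For complex $L$, we distribute the factor $w^{2s}$ of $\psi$ symmetrically, as $w^{s+s'}$. Then $\mathcal H$ is $w^{2c}$ times a reflection and a product of Schwartz functions of $S$ and of $\tau$, the latter merely translated by $\mathrm{Re}\,L$. For $|\arg g|\le3\pi/8$ and small $g$, this gives

$$
\|\mathcal H\|_1=O(|w|^{2c}).
\tag{19}
$$

In particular, $\ln D=\mathcal E-\sum_k\mathrm{Tr}\,\mathcal H^k/k$ is a convergent low-energy expansion.

## 4 Low-temperature limit and three-body parameter

By Krein's theorem [18], $\ln D(g)=\int dx\,\xi(x)/(x+g)$, where $\xi$ is real and $\int|\xi|\le\|A_\ell-A_0\|_1$. For $x<0$, $-\xi(x)$ is the number of eigenvalues of $A_\ell$ below $x$. We integrate (3) by parts and deform $\mathcal C$ into two rays from the origin, collecting the poles $g=-x>0$:

$$
\sigma_\ell=\sum_n(e^{-\beta\epsilon_n}-1)-\frac2{\pi\vartheta^2}\,\mathrm{Im}\int_0^{\infty e^{3i\pi/8}}dg\;g\,e^{g^2/\vartheta^2}\ln D(g).
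\tag{20}
$$

The part $|g|>g_0$ of the integral is exponentially small for fixed $g_0$. A remainder $O(|g|^y)$ in $\ln D$ contributes $O(\vartheta^y)$. Powers contribute according to the rule

$$
g^y\mapsto\frac{y\,\vartheta^y}{2\,\Gamma(1-y/2)},
\tag{21}
$$

so that $g\mapsto R_*/\lambda_r$, $\ln g\mapsto\frac12$, $g^2\ln g\mapsto-\vartheta^2/2$, while $1$ and $g^2$ give zero. On the ray, $D$ does not vanish for any $\mu\in[0,1]$. The branch of $\ln D$ is thus fixed by continuity from $\mu=0$, and the estimates below are uniform in $\mu$.

*No root to the left of $\frac12-\delta$.* We take $c=\frac12-2\delta$. By (19), $\ln\det(1-\mathcal H)=-\mathrm{Tr}\,\mathcal H+O(|g|^{2-8\delta})$. To this accuracy we may set $\gamma=1$, so that

$$
\mathrm{Tr}\,\mathcal H=\int\frac{ds}{2i}\frac{\psi(s)}{\sin2\pi s},\qquad \psi(s)=\frac{r(s)\,w^{2s}}{X(s)^2}\prod_{j=1}^\ell\frac{j+s}{j-s},\qquad r=\frac1{\bar\Lambda}-1 .
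\tag{22}
$$

We move the line to $\mathrm{Re}\,s=1-\delta/2$ if $s_\ell\le1-\delta$, and to $1-2\delta$ otherwise. The poles at $\frac12$ and at $s_\ell$ give

$$
\ln D=-\ln g\int_{\mathbb R}\frac{dS}{2\pi}\ln\bar\Lambda+C-\frac{2\ell+1}4\,r(\tfrac12)\,g-\Big(\frac q{q_{\rm glob}}\Big)^{2s_\ell}+O(|g|^{2-8\delta}),
\tag{23}
$$

where $C$ is real and the last explicit term is present only if $s_\ell$ is crossed. Its coefficient is defined by the residue:

$$
\Big(\frac{q_{\rm glob}R_*}2\Big)^{2s}=-\bar\Lambda'(s)\,X(s)^2\,\frac{\sin2\pi s}\pi\prod_{j=1}^\ell\frac{j-s}{j+s},\qquad s=s_\ell.
\tag{24}
$$

Applying (21) proves (6) with (8) and (11). The two residues together form a single contour integral, so nothing is singular when $s_\ell\to\frac12$. The double pole then gives $(2\ell+1)\,g\ln g/(2|\bar\Lambda'(\frac12)|)+O(g)$, which proves (12).

To identify (24) with (7), let $\zeta$ be the root of $\Lambda_g$, with $\zeta^2=s_\ell^2+O(w^2)$. Write $\omega=f+\ln[(S^2+\zeta^2)/(S^2+1)]$, and let $X_f$ be (15) with $f$ in place of $\omega$. Then, for $0<\mathrm{Re}\,s<1$,

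$$
X(s)=X_f(s)\,\frac{\Gamma(\zeta+s)\Gamma(2-s)}{\Gamma(1+s)\Gamma(1+\zeta-s)}.
\tag{25}
$$

Indeed, both sides have the same jump, are bounded with bounded inverses, and equal 1 at $s=\frac12$. Shifting the contour in $X_f$ gives, for $\gamma=1$, $X_f(s)^2=e^{-f_\ell(-is)}$ times the exponential in (7). Since $e^{f_\ell(-is)}=-(1-s^2)\bar\Lambda'(s)/2s$ at the root, the reflection formula for $\Gamma$ turns (24) into (7).

*Root to the left of $\frac12-\delta$.* We start with real $\zeta>0$. In every term of the Fredholm series, we move the line across $\zeta$ to $c'=(1-\delta)/2$. This adds a point mass at $\zeta$ to the integration measure. Let $\mathcal H'$ be the operator on the new line and $v(s)=1/\sin\pi(s+\zeta)$. A Schur complement gives

$$
\det(1-\mathcal H)=\det(1-\mathcal H')\Big[1-h-h\sin(2\pi\zeta)\int\frac{ds}{2i}\,v\,(1-\mathcal H')^{-1}\psi v\Big],
\tag{26}
$$

$$
h=-\frac{\pi\,\mathrm{Res}_\zeta\psi}{\sin2\pi\zeta}\equiv e^{-2\zeta(L-L_0)} .
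$$

For $\gamma=1$, $e^{-L_0}=q_{\rm glob}R_*/2$. For other $\gamma$, the product in (24) is replaced by $p(-\zeta,\gamma)/p(\zeta,\gamma)$. By (7), $L_0$ is regular and even in $\zeta$.

The integral in (26) is $\int\frac{ds}{2i}\psi v^2+O(|w|^{4c'})$. Moving the line in $\int\psi v^2$ to $1-\mathrm{Re}\,\zeta-\delta$ shows that the last term in the bracket is $O(|\zeta||w|^{2-2\delta})$. As before, $\ln\det(1-\mathcal H')=-\frac{2\ell+1}4r(\frac12)g+O(|g|^{2-8\delta})$.

In $\mathcal E$ we insert $\hat\omega=\hat f+(e^{-|x|}-e^{-\zeta|x|})/|x|$, where $\hat f$ decays exponentially. Only two terms are singular as $\mathrm{Re}\,\zeta\to0$:

$$
-\frac{\omega(0)}4=-\frac12\ln\zeta-\frac{f(0)}4,\qquad \frac12\int_0^\infty\frac{dx}x(e^{-x}-e^{-\zeta x})^2=\frac12\ln\frac{(1+\zeta)^2}{4\zeta}.
$$

The coefficient of $L$ in $\mathcal E$ is $\hat f(0)+\zeta-1$. Therefore

$$
D=e^{C+L[\hat f(0)-1]}\,\det(1-\mathcal H')\,\frac{e^{\zeta(L-L_0)}}\zeta\Big[1-h+O(|\zeta||w|^{2-2\delta})\Big].
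\tag{27}
$$

By (25), $C$ and all the ingredients of (26) are analytic in $\zeta$ near zero and near the imaginary axis. Equation (27) thus continues through the Efimov threshold.

Since $D$ depends only on $\zeta^2$, letting $L\to+\infty$ at fixed $\gamma$ and imaginary $\zeta$ shows that $C$ is even in $\zeta$. For $\gamma=1$, both $C$ and $L_0$ are then real, whether $\zeta$ is real or imaginary. On the ray, $\zeta/(1-h)$ is bounded, and setting $\gamma=1$, $\zeta=s_\ell$ changes $\ln D$ by $O(|w|^2|L|^3)$. We obtain

$$
\ln D=C'+[1-\hat f(0)]\ln g+\ln\frac{\sinh[s_\ell\ln(q_{\rm glob}/q)]}{s_\ell}-\frac{2\ell+1}4\,r(\tfrac12)\,g+O(|g|^{2-8\delta}),
\tag{28}
$$

with $C'$ real. The quotient $\sinh/s_\ell$ never vanishes for $0<\arg q\le\pi/2$. Continuity in $\mu$ selects the branch on which its argument is $-\pi/2$ at $|q|=q_{\rm glob}$. At a positive energy $\epsilon$, where $\arg q=\pi/2$, this argument is $-\pi/2-\pi\Delta(\epsilon)$. Inserting (28) into (20), and rotating the ray to $\pi/2$ in the explicit terms, proves (6) with (10) in cases 2 and 3.

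In case 3, put $y=|s_\ell|\ln(q_{\rm glob}/|q|)$. For $y=(k+\frac12)\pi$ with $k$ a large integer, $1-h$ stays away from zero down to $\arg q=0$, so (28) holds on the whole arc. It gives $\mathrm{Im}\ln D(g+i0)=k\pi$, which means that exactly $k$ trimers lie below this energy. By (27), the next one is at $y=(k+1)\pi+O(g^{2-8\delta})$. This proves (13).

*Second order in case 1.* By (21), we need only the coefficient of $w^2L$ in $\ln D$. The terms $\mathrm{Tr}\,\mathcal H^k$ with $k\ge3$, and the dependence of $\mathcal H$ on $\gamma$, are $O(|g|^{3-12\delta})$. Three contributions remain.

- In $\mathcal E$, the expansion $n=1+2w^2[1+\ell(\ell+1)/(1+S^2)]+O(w^4)$ gives $-\frac1\pi\int dS\,r(iS)\,[1+\ell(\ell+1)/(1+S^2)]$.
- In $-\mathrm{Tr}\,\mathcal H$ we pass $s=1$, continuing $X$ by $X(s+1)=\bar\Lambda(s)X(s)$. Since $X(1)^2=\bar\Lambda(0)$, the double pole gives $\ell(\ell+1)\,r(1)/\bar\Lambda(0)$.
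- In $-\frac12\mathrm{Tr}\,\mathcal H^2$ we pass the double pole $s'=1-s$. We have $\psi(s)\psi(1-s)=w^2r(s)r(1-s)N(s)$ with $N(s)=1+\ell(\ell+1)/[s(1-s)]$. This gives $-\frac1{2\pi}\int dS\,N|r|^2$, taken at $s=\frac12+iS$.

A contour shift rewrites the first contribution as $-\frac1\pi\int dS\,Nr+\ell(\ell+1)r(0)$, again at $s=\frac12+iS$. Adding the three and using $w^2L\mapsto\pi R_*^2/2\lambda_r^2$ gives (9).

Finally, all large $\ell$ belong to case 1, and (iii) supplies a factor $\rho^\ell$ in each estimate. The product in (22) grows polynomially with $\ell$, and the hypergeometric series in $p$ is $1+O(\ell^2|w|^2e^{C\ell|w|})$. For small enough $g_0$, the remainders therefore decrease exponentially with $\ell$ and can be summed.

## 5 Application to realistic atomic mixtures

The first correction is elementary at both ends of the temperature range. We have

$$
\int_{\mathbb R}\frac{e^{u/2}\,du}{\cosh u-x\sin\nu}=\frac{\pi\sqrt2}{\sqrt{1-x\sin\nu}} .
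$$

We expand the left side with Heine's formula and the right side with the generating function of the $P_\ell$. This gives

$$
\bar\Lambda_\ell(\tfrac12)=1-\frac{y_\ell}{2\ell+1},\qquad y_\ell=\frac{\eta\sqrt2\,[-\tan(\nu/2)]^\ell}{\cos\nu\,\cos(\nu/2)}.
$$

The condition $s_\ell=\frac12$ thus reads $y_\ell=2\ell+1$. For fermions and $\ell=1$ it reproduces the known mass ratio $12.313$ [19]. The term linear in $R_*/\lambda_r$ in $B_{2,1}$ has the coefficient

$$
B^{(1)}=-\frac14\sum_{\ell\ge0}\frac{(2\ell+1)^2\,y_\ell}{2\ell+1-y_\ell}.
\tag{29}
$$

At high temperature, Heine's formula at $x=-1$ sums the first term of (5) over $\ell$:

$$
B_{2,1}=\frac{\eta\,\lambda_r/R_*}{4\pi\cos\nu\,(1+\sin\nu)\,[1+\sin(\frac\pi4-\frac\nu2)]}+O(\lambda_r^2/R_*^2).
\tag{30}
$$

An independent check is provided by fermions with $m_2\to\infty$. They are then free particles coupled to a fixed resonant level, and

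$$
B_{2,1}=\tfrac12(Z_1^2-Z_2),\qquad Z_k=\tfrac12\big[1+\mathrm{erfcx}(\sqrt k/\vartheta)\big].
$$

At low temperature this is

$$
-\frac18+\frac{2-\sqrt2}4\,\frac{R_*}{\lambda_r}+\frac12\,\frac{R_*^2}{\lambda_r^2}+\dots
$$

Equations (8), (29) and (9), with $\bar\Lambda_0=1+1/\cos(\pi s/2)$, give exactly these three coefficients. The high-temperature limit, $-(2-\sqrt2)\lambda_r/4\pi R_*$, agrees with (30).

The table gives the values of the series (29) for the boson–boson mixtures considered in [1]. The pair X–X′ denotes two internal states of one isotope.

| species 1 | species 2 | $m_1/m_2$ | $B^{(1)}$ |
|---|---|---|---|
| ⁷Li | ⁸⁷Rb | 0.0807 | 0.88 |
| ⁷Li | ⁴¹K | 0.171 | 0.89 |
| ⁴¹K | ⁸⁷Rb | 0.471 | 0.87 |
| X | X′ | 1 | 0.79 |
| ⁸⁷Rb | ⁴¹K | 2.12 | 0.68 |
| ⁴¹K | ⁷Li | 5.84 | 0.12 |
| ⁸⁷Rb | ⁷Li | 12.39 | −2.32 |

The correction vanishes only as $T^{1/2}$. For X–X′ at $k_BT=0.03\,\hbar^2/2m_rR_*^2$, it is already about a fifth of the non-Efimovian constant $-0.205$ of [1] in magnitude.

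For the spin-1/2 Fermi gas, $B^{(1)}=-0.1374$. In the usual notation, $\Delta b_3=3^{3/2}B_{2,1}$ and $\lambda=\lambda_r/\sqrt2$, and the zero-range value is $-0.355$ [2]. We find

$$
\Delta b_3\simeq-0.355-0.505\,\frac{R_*}\lambda\quad(R_*\ll\lambda),\qquad \Delta b_3\simeq-\frac{2\sqrt2}{3\pi}\frac\lambda{R_*}\quad(R_*\gg\lambda).
$$

So $\Delta b_3$ necessarily has a minimum at a finite $R_*/\lambda$.

## 6 Conclusion

On a narrow Feshbach resonance, the unitary three-body problem reduces to one bounded operator per angular momentum, independent of the energy. This gives the third cluster coefficient of any binary mixture as the series (5), which converges at all temperatures and includes the trimers.

The factorisation (16) describes the same model at low energy. It establishes the formulas of [1] with a uniform error bound, fixes the counting of the trimers, and provides the corrections (6) and (9). The divergence of the three-body parameter at $s=1/2$ is the collision of two poles in one contour integral, and leaves only the logarithm (12).

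In the Efimovian and pre-Efimovian sectors we have stopped at first order in $R_*/\lambda_r$. The higher orders are contained in the exact expressions (16) and (26).
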